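# A short convexity proof of the Linusson–Shareshian–Welker theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linusson, Shareshian and Welker proved that the complex of graphs on $n$ vertices with no matching of size $k$ is homotopy equivalent to a wedge of $(3k-4)$-spheres, and they counted the spheres. We give a short proof that uses neither the Gallai–Edmonds structure theorem nor factor-critical graphs. A radial projection replaces the complex of graphs by a small complex of nested odd sets, whose homotopy type can be read off. The same projection proves the bipartite theorem in a few lines and confirms the two conjectures of the original paper.

## 1. Introduction

We identify a graph with its edge set. Let $\mathsf{NM}_k(n)$ be the simplicial complex of graphs on $[n]=\{1,\dots,n\}$ with no matching of size $k$. Let $\mathsf{BNM}_k(r,s)$ be the analogous complex of subgraphs of $K_{r,s}$. We put $(-1)!!=1$.

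**Theorem A** (Linusson–Shareshian–Welker [LSW]). *For $n\ge2$ and $k\ge1$, the complex $\mathsf{NM}_k(n)$ is homotopy equivalent to a wedge of*
$$\sum_{\tau}\ \prod_{B\in\tau}\big((|B|-2)!!\big)^2$$
*spheres of dimension $3k-4$. The sum is over the partitions $\tau$ of $[n-1]$ into $n-2k+1$ sets of odd size.*

**Theorem B** ([LSW]). *For $r,s,k\ge1$, the complex $\mathsf{BNM}_k(r,s)$ is homotopy equivalent to a wedge of $\binom{r-1}{k-1}\binom{s-1}{k-1}$ spheres of dimension $2k-3$.*

**Previous work.** The proof of Theorem A in [LSW] reduces it to a theorem about factor-critical graphs. It then builds a discrete Morse matching on those graphs in several layers, tracking how the Gallai–Edmonds decomposition changes when edges are added and deleted. Theorem B needs a second argument of the same kind. I know of no other proof of Theorem A. See [J] for background on graph complexes.

Holmsen and Lee [HL] extended the same method to prove homology vanishing for arbitrary host graphs. Polyhedral methods have given related results. Aharoni, Holzman and Jiang [AHJ] proved collapsibility bounds for fractional matchings, and Beniamini and Nisan [BN] used the Birkhoff polytope to compute the polynomial representing bipartite perfect matching.

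**What is new.** The main contribution is the proof, which has three steps.

1. The faces of a simplex that miss a polytope $Q$ form a complex homotopy equivalent to the complex of simultaneously tight inequalities of $Q$ (Section 2).
2. For a suitable $Q$, the first complex is $\mathsf{NM}_k(n)$ and the second is an explicit complex of laminar families (Section 3).
3. Adding or removing one element at a time cancels all faces of the second complex except one for each sphere (Section 4).

The only matching theory needed for Theorem A is one application of the Tutte–Berge formula. No Morse matching on graphs is constructed, and the little Morse theory we use is proved in Section 4.

Sections 5 and 6 are not needed for Theorem A. They prove Theorem B and the two conjectures of [LSW] on homology representations, for which I know of no earlier proof.

**Borrowed ideas.** The odd-set inequalities are due to Edmonds [E], although we do not use his polytope theorem. Uncrossing them is a standard technique. A retraction like the first one in Lemma 1 appears in [ABKW]. Averaging over the cyclic orders of a tree is familiar from phylogenetics [SS]. Singling out the vertex $n$ follows [LSW]. Lemma 4 is in essence known from Hanlon's work on trees [H]; we prove it directly, using the recursion by which [LSW] count trees of triangles.

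**Results used without proof.** Write $\nu(G)$ for the size of a largest matching of $G$.

* *Tutte–Berge formula* [LP]. Every graph $G$ has a vertex set $A$ with $\nu(G)=|A|+\sum_C\lfloor |C|/2\rfloor$, where $C$ ranges over the vertex sets of the components of $G-A$.
* *König's theorem* [LP], for Theorem B only. A bipartite graph $G$ has $\nu(G)$ vertices that together meet all its edges.
* *Order homotopy* [B, §10]. An order-preserving self-map $g$ of a finite poset with $g(a)\ge a$ for all $a$ is homotopic to the identity on the order complex.

## 2. Faces missing a polytope

Let $E$ be a finite set and let $h>0$. For $x\in\mathbb R^E_{\ge0}$ write $\|x\|=\sum_e x_e$, and call $x$ *positive* if every $x_e>0$. Consider the simplex
$$\Sigma=\{x\in\mathbb R^E_{\ge0}:\|x\|=h\}.$$

**Lemma 1.** *Let $Q=\{x\in\Sigma: f_i(x)\le0\text{ for all }i\in I\}$, where the $f_i$ are finitely many affine functions. Suppose that some positive $p\in\Sigma$ has $f_i(p)<0$ for all $i$. Then the following simplicial complexes are homotopy equivalent:*
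$$\Delta=\{G\subseteq E:\text{ no point of }Q\text{ has its support inside }G\},$$
$$T=\{J\subseteq I:\text{ some positive }x\in Q\text{ has }f_j(x)=0\text{ for all }j\in J\}.$$

*Proof.* Realize $\Delta$ as the union of the faces of $\Sigma$ that miss $Q$. Taking boundaries in the affine hull of $\Sigma$, we show that
$$\Delta\ \simeq\ \partial\Sigma\setminus Q\ \cong\ \partial Q\setminus\partial\Sigma\ \simeq\ T.$$

*First equivalence.* Given $G\notin\Delta$, choose $q\in Q$ supported inside $G$. For $x\in\partial\Sigma\setminus Q$ put $\lambda=\min\{x_e/q_e:q_e>0\}$. Since $x\ne q$, we have $\lambda<1$. Move $x$ along the path
$$x^t=\frac{x-t\lambda q}{1-t\lambda},\qquad 0\le t\le1 .$$
The point $x$ lies between $x^t$ and $q$, so $x^t\notin Q$ by convexity. Supports never grow, points of $\Delta$ stay fixed, and the support of $x^1$ does not contain $G$. Doing this for each $G\notin\Delta$ in turn deformation retracts $\partial\Sigma\setminus Q$ onto $\Delta$.

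*The homeomorphism.* The point $p$ is interior to both $Q$ and $\Sigma$. Each ray from $p$ meets $\partial Q$ in one point $a$ and $\partial\Sigma$ in one point $b$, and
$$b\notin Q\iff a\ne b\iff a\notin\partial\Sigma .$$
So radial projection from $p$ is the required homeomorphism.

*Last equivalence.* Let $\Pi$ be the poset of proper faces of $Q$ that contain a positive point. In the barycentric subdivision of $\partial Q$, a point lies outside $\partial\Sigma$ exactly when it has a nonzero barycentric coordinate at some member of $\Pi$. Shrinking its other coordinates to zero deformation retracts $\partial Q\setminus\partial\Sigma$ onto the order complex of $\Pi$.

Define order-reversing maps between $\Pi$ and $T\setminus\{\emptyset\}$ by
$$\alpha(F)=\{i: f_i=0\text{ on }F\},\qquad \beta(J)=\{x\in Q: f_j(x)=0\text{ for all }j\in J\}.$$
Then $\beta\alpha(F)=F$ and $\alpha\beta(J)\supseteq J$. By order homotopy, these maps are homotopy inverses. ∎

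## 3. From graphs to laminar families

If $n<2k$, then $\mathsf{NM}_k(n)$ is a simplex and the sum in Theorem A is empty. If $k=1$, the complex is $\{\emptyset\}=S^{-1}$ and the sum is $1$. So assume $n\ge2k\ge4$, and put
$$E=\binom{[n]}2,\qquad c=n-2k+1,\qquad h=k-\tfrac14 .$$

For $x\in\mathbb R^E_{\ge0}$, let the *degree* $d(v)$ be the total weight of the edges at $v$, and let $x[S]$ be the total weight of the edges inside $S$. Let $P\subseteq\mathbb R^E_{\ge0}$ be defined by
$$d(v)\le1\quad(v\in[n]),\qquad\quad x[S]\le\frac{|S|-1}2\quad(S\subseteq[n-1],\ |S|\ge3\text{ odd}),$$
and put $Q=P\cap\Sigma$. Odd sets containing $n$ are deliberately omitted. Every $x\in P$ satisfies
$$x[S]\le |S|/2\ \text{ for all }S,\qquad x[S]\le\lfloor|S|/2\rfloor\ \text{ if }n\notin S. \tag{1}$$
The barycentre of $\Sigma$ has all coordinates less than $1/(n-1)$, so it satisfies every inequality strictly. Thus Lemma 1 applies.

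**Lemma 2.** *For this $Q$ we have $\Delta=\mathsf{NM}_k(n)$.*

*Proof.* A matching of size $k$, with weight $h/k$ on each edge, lies in $Q$. Conversely, suppose that $\nu(G)\le k-1$ and that $x\in P$ is supported inside $G$. Take $A$ from the Tutte–Berge formula. At most one component of $G-A$ contains $n$, so (1) gives
$$\|x\|\le\sum_{v\in A}d(v)+\sum_Cx[C]\le\nu(G)+\tfrac12<h .$$
Hence $x\notin Q$. ∎

We write a set of inequalities as a pair $(Y,L)$, where $Y\subseteq[n]$ lists the degree inequalities and $L$ lists the odd sets. The family $L$ is *laminar* if any two of its members are nested or disjoint. Its *blocks* are then its maximal members, together with the singletons of $[n-1]$ that it does not cover. The blocks partition $[n-1]$ into odd sets. Call a block *free* if it is not contained in $Y$.

**Lemma 3.** *The pair $(Y,L)$ is a face of $T$ if and only if*

1. *$L$ is laminar,*
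2. *at least $c$ blocks are free, and*
3. *if there are exactly $c$ blocks, then $n\notin Y$.*

*Proof of necessity.* Let $(Y,L)$ be tight at a positive $x\in Q$. Suppose that $S,S'\in L$ are neither nested nor disjoint, and put $D=S\cap S'$. Then
$$x[S]+x[S']<\begin{cases}x[D]+x[S\cup S']&\text{if }|D|\text{ is odd},\\ x[S\setminus D]+x[S'\setminus D]+\sum_{v\in D}d(v)&\text{if }|D|\text{ is even}.\end{cases}$$
Strictness comes from the edges between $S\setminus D$ and $S'\setminus D$ in the first case, and from the edges between $D$ and $n$ in the second. By (1), either right side is at most $(|S|+|S'|)/2-1$. This equals the left side, a contradiction. So $L$ is laminar.

Let $f$ be the number of free blocks, and let $Z\subseteq Y$ be the union of the other blocks. The edges inside free blocks have total weight $(n-1-|Z|-f)/2$, an integer. The edges meeting $Z$ have total weight $|Z|-x[Z]\ge\lceil|Z|/2\rceil$. Hence $\lceil(n-1-f)/2\rceil\le h<k$, which gives $f\ge c$.

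If there are exactly $c$ blocks, the edges inside them have total weight $(n-1-c)/2=k-1$. So $d(n)\le\frac34$ and $n\notin Y$.

*Proof of sufficiency.* Let $F$ be the convex set of points of $P$ at which $(Y,L)$ is tight. We find a positive $x\in F$ with $\|x\|>h$, and a point $y\in F$ with $\|y\|<h$. The segment between them meets $\Sigma$ in the required positive point.

Call a cyclic order of $[n]$ *good* if every member of $L$ is an arc. Any two vertices $u,v$ are neighbours in some good order. To see this, take the inclusion tree formed by $[n]$, the members of $L$ and all singletons. Draw it in the plane with all branches off the $u$–$v$ path on the same side, and read the leaves in order.

*The point $x$.* Given a good order, put weight $\frac12$ on each edge of its Hamilton cycle. All degrees are $1$. A nonempty set $S\subseteq[n-1]$ spans at most $|S|-1$ edges of the cycle, with equality for arcs. So this point lies in $F$. The average $x$ of these points over all good orders is positive, and $\|x\|=n/2>h$.

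*The point $y$.* Choose $c$ free blocks, and in each chosen block $B$ a vertex $v_B\notin Y$. In a good order with $v_B$ next to $n$, the arc $B$ begins at $v_B$. Match the other vertices of this arc in consecutive pairs, with weight $1$. Every odd arc $S\subseteq B$ then contains exactly $(|S|-1)/2$ pairs.

Let $U$ be the set of vertices outside the chosen blocks. It contains $n$, and $|U|$ is odd because $n-c$ is odd. If $U=\{n\}$, then $n\notin Y$ by condition 3, and we add nothing. Otherwise, put weight $\frac12$ on the cycle that a good order induces on $U$.

The resulting $y$ has all degrees at most $1$, and its restriction to $[n-1]$ is the average of two matchings. So $y\in P$. By construction it is tight on $Y$ and $L$. The $c$ vertices $v_B$ have degree $0$, so $\|y\|\le(n-c)/2=k-\frac12<h$. ∎

## 4. Counting the spheres

We use an elementary form of Forman's discrete Morse theory [F, J]. Let $\mathcal F$ be a finite family of sets. List its members so that each comes after its proper subsets in $\mathcal F$. Cut the list into consecutive *pieces*, each of which is either a pair $\sigma,\sigma\cup\{e\}$ or a single *critical* set. Write $\mathcal F\rightsquigarrow g(t)$ if this can be done with
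$$\sum_{\sigma\text{ critical}}t^{|\sigma|}=g(t).$$
The following rules are standard.

* **Toggle.** *If $\mathcal F$ is closed under adding and removing a fixed element $e$, then $\mathcal F\rightsquigarrow0$.* List the pairs $\sigma,\sigma\cup\{e\}$ by size.
* **Sum.** *If the fibres of an order-preserving map from $\mathcal F$ to a poset satisfy $\mathcal F_j\rightsquigarrow g_j$, then $\mathcal F\rightsquigarrow\sum_j g_j$.* Concatenate the lists along a linear extension.
* **Product.** *If $\mathcal F\rightsquigarrow g$ and $\mathcal F'\rightsquigarrow g'$ on disjoint ground sets, then their join $\{\sigma\cup\sigma':\sigma\in\mathcal F,\ \sigma'\in\mathcal F'\}\rightsquigarrow gg'$.* Apply Sum to the map recording the positions of the pieces containing $\sigma$ and $\sigma'$. Toggle applies to each fibre unless both pieces are critical.
* **Spheres.** *If a simplicial complex satisfies $K\rightsquigarrow Nt^{m+1}$ with $m\ge1$, then $K$ is homotopy equivalent to a wedge of $N$ spheres of dimension $m$.* Build $K$ piece by piece. The first piece is a point, and each later pair reverses an elementary collapse. Each critical set attaches an $m$-cell to a space equivalent to a wedge of $m$-spheres, so its attaching map is null-homotopic.

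For an odd set $B$ with $|B|\ge3$, let $\mathcal L(B)$ be the collection of laminar families that consist of odd subsets of $B$ of size at least $3$ and include $B$ itself. For $|B|=1$ put $\mathcal L(B)=\{\emptyset\}$.

**Lemma 4.** *If $|B|=2m+1$, then $\mathcal L(B)\rightsquigarrow((2m-1)!!)^2\,t^m$.*

*Proof.* We show by induction that $\mathcal L(B)\rightsquigarrow a_mt^m$ for some number $a_m$, starting from $a_0=1$.

Let $m\ge1$, and fix distinct $u,v\in B$. For $L\in\mathcal L(B)$, let $S$ be the smallest member containing both $u$ and $v$. Let $S_u$ be the largest member containing $u$ but not $v$, or $\{u\}$ if there is none. Define $S_v$ symmetrically. Then
$$S=S_u\sqcup S_v\sqcup R\qquad\text{with }|R|\text{ odd}.$$
As $L$ grows, $S_u$ and $S_v$ can only grow and $S$ can only shrink. So Sum applies to the map $L\mapsto(S_u,S_v,B\setminus S)$. A fibre consists of those $L\in\mathcal L(B)$ that include $S,S_u,S_v$ (omitting singletons) and in which every member strictly inside $S$ lies inside $S_u$, $S_v$ or $R$.

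If $|R|\ge3$, the fibre is closed under adding and removing the member $R$. It contributes $0$.

If $R=\{w\}$, contract $S$ to the point $w$, so that $B$ becomes $B'=B\setminus(S_u\cup S_v)$. The fibre is the join of $\mathcal L(S_u)$, $\mathcal L(S_v)$ and a copy of $\mathcal L(B')$, with the member $S$ added to every family. Write the sizes of $S_u,S_v,B'$ as $2i+1,\ 2j+1,\ 2l+1$, so that $i+j+l=m-1$. By Product, the fibre contributes $a_ia_ja_l\,t^m$.

Choosing $w$ and distributing the other $2m-2$ points gives
$$a_m=(2m-1)\sum_{i+j+l=m-1}\binom{2m-2}{2i,\,2j,\,2l}a_ia_ja_l .$$
For $A(z)=\sum_m a_mz^{2m}/(2m)!$ this says $A'=zA^3$, with $A(0)=1$. Hence $A=(1-z^2)^{-1/2}$ and $a_m=((2m-1)!!)^2$. ∎

**Proof of Theorem A.** By Lemmas 1 and 2 we have $\mathsf{NM}_k(n)\simeq T$, and Lemma 3 describes $T$.

Map a face $(Y,L)$ to its partition $\tau$ into blocks if it has exactly $c$ blocks, and otherwise to a symbol $\hat0$ placed below all these partitions. Enlarging a face can only merge blocks, and there are always at least $c$ blocks. So this map is order-preserving.

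The fibre over $\hat0$ is closed under adding $n$ to $Y$ and removing it. It contributes $0$.

In the fibre over $\tau$, every block is free and $n\notin Y$. So this fibre is the join, over all $B\in\tau$, of $\mathcal L(B)$ and the family of proper subsets of $B$. The latter family contributes $t^{|B|-1}$: fix $b\in B$, put $B\setminus\{b\}$ last, and toggle $b$ on the other sets. By Lemma 4 and Product, the fibre contributes
$$\prod_{B\in\tau}\big((|B|-2)!!\big)^2\,t^{3(|B|-1)/2}=t^{3k-3}\prod_{B\in\tau}\big((|B|-2)!!\big)^2,$$
because $\sum_{B\in\tau}(|B|-1)=n-1-c=2k-2$. The rules Sum and Spheres finish the proof. ∎

## 5. The bipartite theorem

**Proof of Theorem B.** The cases $k=1$ and $k>\min(r,s)$ are trivial, as before. Otherwise let $E$ be the edge set of $K_{r,s}$, let $h=k-\frac12$, and define $Q\subseteq\Sigma$ by the inequalities $d(v)\le1$ alone. The barycentre satisfies them strictly.

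A scaled matching of size $k$ lies in $Q$. By König's theorem, a graph with no such matching carries total weight at most $k-1$ when all degrees are at most $1$. So $\Delta=\mathsf{BNM}_k(r,s)$.

The degrees on each side sum to $h$. Conversely, any positive numbers $d(v)$ with sum $h$ on each side are the degrees of the positive point $x_{uv}=d(u)d(v)/h$. So the faces of $T$ are exactly the vertex sets with at most $k-1$ vertices on each side.

Thus $T$ is the join of the $(k-2)$-skeleta of the simplices on $r$ and on $s$ vertices. Toggling one vertex in each skeleton leaves the $(k-1)$-sets that avoid it. Hence $T\rightsquigarrow\binom{r-1}{k-1}\binom{s-1}{k-1}t^{2k-2}$, and Lemma 1 and Spheres apply. ∎

## 6. The two conjectures of [LSW]

The equivalence in Lemma 1 is given by two inclusions, the radial projection and the map $\alpha$. These commute with every permutation of $E$ that fixes $p$ and permutes the $f_i$. So the induced isomorphism on homology is equivariant. Below, $p$ is the barycentre and homology has complex coefficients.

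For $2\le k\le r$, the top reduced homology of the $(k-2)$-skeleton of the simplex on $r$ vertices is well known to be the irreducible $S_r$-module $V_{(r-k+1,1^{k-1})}$. Section 5 therefore gives the bipartite conjecture of [LSW].

**Corollary C.** *For $2\le k\le\min(r,s)$, as $(S_r\times S_s)$-modules,*
$$\widetilde H_{2k-3}(\mathsf{BNM}_k(r,s))\cong V_{(r-k+1,1^{k-1})}\otimes V_{(s-k+1,1^{k-1})}.$$

Now let $n=2k\ge4$. A *split* is a partition of $[n]$ into two odd sides, each of size at least $3$. Two splits *cross* if each side of one meets both sides of the other. Let $\mathcal H_n$ be the complex of sets of pairwise non-crossing splits. Its faces correspond to the trees with leaf set $[n]$ whose internal degrees are even and at least $4$, so its face poset is Hanlon's poset $\mathcal L_n^{(2)}$ [H]. The second assertion below is the other conjecture of [LSW].

**Corollary D.** *For $n=2k\ge4$, the complex $\mathsf{NM}_k(n)$ is homotopy equivalent to the join of $\mathcal H_n$ with the boundary of the simplex on $[n]$. As $S_n$-modules,*
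$$\widetilde H_{3k-4}(\mathsf{NM}_k(n))\cong\widetilde H_{k-3}(\mathcal H_n)\otimes\mathrm{sgn}.$$

*Proof.* Let $\delta(S)$ be the total weight of the edges leaving $S$. For small $\varepsilon>0$, put $h=k-\varepsilon$ and $\theta=1-2\varepsilon$. Define $Q\subseteq\Sigma$ by $d(v)\le1$ for each vertex and $\delta(S)\ge\theta$ for each split $\{S,[n]\setminus S\}$. The barycentre satisfies these inequalities strictly. On $Q$ the degrees sum to $n-2\varepsilon$, so each is at least $\theta$. Hence $\delta(S)\ge\theta$ for every odd $S$.

A scaled perfect matching lies in $Q$. If $G$ has no perfect matching, Tutte–Berge gives a set $A$ such that $G-A$ has more than $|A|$ odd components. A point of $Q$ supported inside $G$ would give $(|A|+1)\theta\le|A|$, which fails for small $\varepsilon$. So $\Delta=\mathsf{NM}_k(n)$.

At a positive point of $Q$, not all degrees equal $1$. Also, no two tight splits cross. Otherwise, choosing their sides $S,S'$ with $|S\cap S'|$ odd would give
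$$2\theta=\delta(S)+\delta(S')>\delta(S\cap S')+\delta(S\cup S')\ge2\theta .$$

Conversely, let $L\in\mathcal H_n$. The sides avoiding $n$ form a laminar family. The average of Hamilton cycles from Lemma 3 is then a positive $x$ with all degrees $1$ and with $\delta\ge1$ on all splits, with equality on $L$. Enlarge $L$ to include every split with $\delta=1$. It stays non-crossing, by the last display with $1$ in place of $\theta$.

The functionals $d(v)$, together with the functionals $\delta$ of the splits in $L$, are linearly independent. Indeed, a linear relation assigns real lengths to the edges of the tree of $L$ so that all distances between leaves vanish. The tree has no vertex of degree $2$, so all the lengths vanish.

For small $\varepsilon$ we can therefore perturb $x$ so that $\delta=\theta$ on $L$, one prescribed vertex has degree $\theta$, and all other degrees are $1$. The point stays positive, and all other splits keep $\delta>1$. So $T$ is the stated join. Finally, $S_n$ acts on the top homology of the boundary of the simplex by the sign character. ∎
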